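\documentclass[prb,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Exact finite-size exponents of critical inverse participation ratio distributions at strong multifractality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The approach of generalized inverse participation ratio (IPR) distributions to scale invariance is determined analytically for critical random matrices in the limit of strong multifractality. For $1<q<q_c\approx2.41$ a natural measure of their width relaxes with the exponent $y_q=\max_{1\le s\le2}[\tau(sq)-s\tau(q)]$, where $\tau$ is the exponent of the mean IPR. The variance of the IPR logarithm converges at least this fast, and exactly this fast for $1<q\le3/2$ and for $q=2$. Thus $y_2=0.0234\,d_2$ for both orthogonal and unitary symmetry, instead of the conjectured $d_2/2\beta d$. For $q\ge q_c$ the corrections to the width are logarithmic. At $q=2$ the limiting participation ratio has a $\chi^2$ law with three degrees of freedom. The kinetic equation behind these results is derived rigorously from the critical ultrametric Hamiltonian.
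\end{abstract}

\maketitle

At an Anderson transition the eigenfunctions are multifractal, and they fluctuate strongly from one state to another.\cite{EM08} Most of what is known about these fluctuations comes from finite samples. The law used to extrapolate in the size $L$ therefore decides the values assigned to the infinite system.

The standard observables are the generalized inverse participation ratios (IPR's),
\begin{equation}
I(q)=\sum_{\bf r}|\psi({\bf r})|^{2q},\qquad \av{I(q)}\propto L^{-\tau(q)},
\end{equation}
and their logarithms $z_q=\ln I(q)$. We take $q>1$ throughout. Below a threshold $q_c$ the typical and mean IPR scale alike, and the generalized dimensions are $d_q=\tau(q)/(q-1)$.

Let us recall what is known about the distribution of $z_q$. Mirlin and Evers\cite{ME00} argued that it becomes scale invariant in the power-law random banded matrix (PRBM) model. Cuevas,\cite{Cu02} extending Ref.~\onlinecite{CO02}, conjectured from numerical data that its variance obeys
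\begin{equation}
\sigma^2_{z_q}(\infty)-\sigma^2_{z_q}(L)\propto L^{-y_q},\qquad y_q=\frac{d_q}{2\beta d},\label{conj}
\end{equation}
in dimension $d$ and symmetry class $\beta$. One of the three test cases was the PRBM model at small coupling $b$.

For $b\ll1$, Levitov's resonance method\cite{Le90} gives a kinetic equation, Eq.~(46) of Ref.~\onlinecite{ME00}. In terms of $\Phi_t(\lambda)=\av{e^{-\lambda^qI(q)}}$ it reads
\begin{gather}
\partial_t\Phi=Q[\Phi],\qquad \Phi_0(\lambda)=e^{-\lambda^q},\label{kin}\\
Q[\Phi](\lambda)=\int_0^1\!\nu(du)\,[\Phi(u\lambda)\Phi(\bar u\lambda)-\Phi(0)\Phi(\lambda)].\nonumber
\end{gather}
Here $\bar u=1-u$, $\nu(du)=(u\bar u)^{-3/2}du$, and $t\propto b\ln L$. For the orthogonal PRBM model at the band center, $t=(b/\pi)\ln L$. One has $\tau(a)\ln L=T(a)t$, with the concave function
\begin{equation}
T(a)=\int\nu(du)(1-u^a-\bar u^a)=4\sqrt\pi\,\frac{\Gamma(a-\frac12)}{\Gamma(a-1)} .
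\end{equation}
The ratio $T(a)/a$ is largest at $q_c\approx2.4056$.

Fyodorov, Kupiainen, and Webb\cite{FKW} analyzed a discrete version of Eq.~(\ref{kin}) rigorously. They established the transition at $q_c$ and convergence in law for $1/2<q<1$, and left the derivation from a Hamiltonian open. Self-similar solutions of equations of this type are studied in Refs.~\onlinecite{MG10,BHK,BL12}. We know of no analytical determination of $y_q$.

Our purpose is to compute $y_q$ in the strong multifractality limit, $b\to0$ at fixed $t$, followed by $t\to\infty$. All averages below refer to the solution of Eq.~(\ref{kin}), except where the Hamiltonian is treated. Besides the variance we use the width
\begin{equation}
R_q=\av{I^{p}}\av{I^{-p}}=\av{\cosh p(z_q-z_q')},\qquad p=\frac1{2q},
\end{equation}
where $z_q'$ is an independent copy of $z_q$. Its expansion begins with $1+p^2\sigma^2_{z_q}$. By the exponent of a correction we mean the supremum of those $y$ for which it is $O(L^{-y})$. Our main result is
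\begin{equation}
y_q=\max_{1\le s\le2}\,[\tau(sq)-s\tau(q)],\label{main}
\end{equation}
in the following precise sense.

(i) For $1<q<q_c$, the exponent of $R_q$ equals $y_q$.

(ii) In the same range the exponent of $\sigma^2_{z_q}$ is at least $y_q$. It equals $y_q$ for $1<q\le3/2$ and for $q=2$.

(iii) For $q\ge q_c$, where Eq.~(\ref{main}) gives zero, the correction to $R_q$ decays as $1/\ln L$ in the integrated sense of Eq.~(\ref{log}).

The symmetry class only sets the unit of $t$, so $y_q/d_q$ does not depend on $\beta$. This ratio tends to $1/2$ as $q\to1$, and equals $0.178$ at $q=3/2$ and $0.0234$ at $q=2$. Equation~(\ref{conj}) therefore fails in this limit, by a factor of 21 for the ordinary IPR with $\beta=d=1$. We also find the limiting law at $q=2$, and we prove Eq.~(\ref{kin}) for the hierarchical version of the PRBM model.

The combination in Eq.~(\ref{main}) is familiar from the $L^s$ convergence of branching martingales\cite{AIPR} and from the mean overlap of branching Brownian motion.\cite{CP24} The difficulty here is that the correction to a width is a difference of terms, which might cancel. We exclude this by means of exact moment identities.

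We first collect two tools. Equation~(\ref{kin}) is solved by $I(q)=\sum_iw_i(t)^q$, where the $w_i$ are the masses of a homogeneous fragmentation.\cite{Be06,BHK} One starts from a unit mass, and each fragment splits independently in the proportions $u:\bar u$ at rate $\nu(du)$. Then $I$ decreases with $t$, $\av{\sum_iw_i^a}=e^{-T(a)t}$, and
\begin{equation}
W_t=e^{T(q)t}I(q)=\sum_ix_i,\qquad x_i=e^{T(q)t}w_i^q,
\end{equation}
is a martingale of mean one.

The second tool is a standard contraction estimate for Maxwell models.\cite{PT06} Let $\Phi$ and $\Psi$ solve $\partial_t\Phi=Q[\Phi]$, take values in $[0,1]$, equal 1 at $\lambda=0$, and be Lipschitz in $\lambda$ on bounded sets. If $|\Phi_0-\Psi_0|\le C\lambda^a$ with $a\ge1$, then
\begin{equation}
|\Phi_t-\Psi_t|\le C\lambda^ae^{-T(a)t}.\label{contr}
\end{equation}
To see this, restrict $\nu$ to $[\eta,1-\eta]$. For bounded $\lambda$ this changes $Q[\Phi]-Q[\Psi]$ by at most $C'\eta^{1/2}\lambda$. By Duhamel's formula, $|\Phi-\Psi|$ lies below the solution of
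\[
\partial_th=\int_\eta^{1-\eta}\!\!\nu(du)[h(u\lambda)+h(\bar u\lambda)-h(\lambda)]+C'\eta^{1/2}\lambda
\]
with $h_0=C\lambda^a$. This solution is $C\lambda^ae^{-T_\eta(a)t}+C'\eta^{1/2}\lambda t$, where $T_\eta$ is the truncated $T$. Now let $\eta\to0$. The case $C=0$ gives uniqueness.

\textit{Limiting law for $q=2$}. Put $\Psi_t=(1+\ell)e^{-\ell}$ with $\ell=\sqrt2\lambda e^{-\pi t}$. The bracket in $Q[\Psi]$ is $u\bar u\ell^2e^{-\ell}$, and $\int u\bar u\,\nu(du)=\pi$. Hence $Q[\Psi]=\pi\ell^2e^{-\ell}=\partial_t\Psi$. This profile is known from inelastic gases and wealth exchange models,\cite{BMP,Sl04} but seems not to have been used for eigenfunctions.

Since $|e^{-\lambda^2}-\Psi_0|\le C\lambda^{5/2}$ and $T(5/2)=8$, Eq.~(\ref{contr}) gives
\[
|\av{e^{-\lambda^2W_t}}-\Psi_0(\lambda)|\le C\lambda^{5/2}e^{-(8-5\pi/2)t}\to0 .
\]
Now $\Psi_0=\av{e^{-\lambda^2/\chi_3^2}}$, so $W_\infty$ is distributed as $1/\chi^2_3$. The variance of its logarithm is the trigamma function at $3/2$,
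\begin{equation}
\sigma^2_{z_2}(\infty)=\pi^2/2-4\approx0.935 .\label{chi}
\end{equation}

As $\av{1/\chi_3^2}=1$, $W_t$ is a conditional expectation of $W_\infty$, and $\av{W_t^{-k}}\le\av{(\chi_3^2)^k}$. Moreover $I(q)\ge\max_iw_i^q\ge I(2)^q$. All negative moments of $I(q)$ are thus finite at finite $t$, for every $q$.

\textit{Moment identities}. Regard $\Phi_t(\lambda)$ as the probability that a variable $\Lambda$ exceeds $\lambda$. Then $\Lambda^qI$ is exponentially distributed and independent of $I$, so
\[
m(s)\equiv\av{\Lambda^s}=\Gamma(1+s/q)\av{I^{-s/q}},\qquad s\ge-1 .
\]
The product $\Phi(u\lambda)\Phi(\bar u\lambda)$ describes $\min(\Lambda_1/u,\Lambda_2/\bar u)$, with independent copies $\Lambda_{1,2}$. For $u\le1/2$ the bracket in $Q$ is at most $\Phi(\bar u\lambda)-\Phi(\lambda)+(u\lambda)^q\Phi(\lambda/2)$ in modulus. We may therefore integrate Eq.~(\ref{kin}) against $g'(\lambda)$ for $g=\ln\lambda$ or $g=\lambda^s$, $s\ge-1$.

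Write the loss term as $\av{ug(\Lambda_1)+\bar ug(\Lambda_2)}$, and set $r=u/\bar u$ and $r_0=\Lambda_1/\Lambda_2$. The ranges $r<r_0$ and $r>r_0$ contribute equally, whence
\begin{multline*}
\frac{d\av g}{dt}=2\Big\langle\int_0^{r_0}\frac{dr}{r^{3/2}}\big[(1+r)\,g\big((1+r)\Lambda_2\big)\\
-rg(\Lambda_1)-g(\Lambda_2)\big]\Big\rangle .
\end{multline*}
For $g=\lambda^{n-1}$, $n=0,1,2,\dots$, the binomial theorem yields
\begin{equation}
\frac{dm(n-1)}{dt}=4\sum_{k=0}^n\binom nk\frac{m(k-\frac12)\,m(n-k-\frac12)}{2k-1}.\label{mom}
\end{equation}

For $g=\ln\lambda$ the bracket is $[(1+r)\ln(1+r)-r\ln r]-r\ln(r_0/r)$. Multiplied by $r^{-3/2}dr$, its first part is invariant under $r\to1/r$, and contributes $T'(1)=4\pi$. The second part contributes $-8\av{r_0^{1/2}}=-8m(\frac12)m(-\frac12)$. With $\kappa=\Gamma(1+p)\Gamma(1-p)$ we obtain
\begin{equation}
8\kappa R_q(t)=4\pi+\frac1q\frac{d\av{z_q}}{dt}.\label{width}
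\end{equation}
At every size, the drift of the distribution fixes its width.

Because $I$ decreases, Eq.~(\ref{width}) gives $m(\frac12)m(-\frac12)=\kappa R_q\le\pi/2$. For the same reason the left side of Eq.~(\ref{mom}) is nonnegative for $n\ge2$. The terms $k=0$ and $k=n$ add up to a negative multiple of $m(n-\frac12)m(-\frac12)$. Induction on $n$ then shows that, uniformly in $t$,
\begin{equation}
m(n-\tfrac12)\le C_n\,m(-\tfrac12)^{1-2n}.\label{neg}
\end{equation}

\textit{Width for $1<q<q_c$}. Let $v=T(q)/q$, $\omega(a)=T(a)-av$, and
\[
Y=\max_{q\le a\le2q}\omega(a)>0,
\]
so that $L^{-y_q}=e^{-Yt}$. We have $W_{t+1}-W_t=\sum_ix_i(W_1^{(i)}-1)$, with independent copies of the bounded variable $W_1$. For independent centered variables and $1\le s\le2$ one has\cite{BE65} $\av{|\sum X_i|^s}\le2\sum\av{|X_i|^s}$. Summing over time steps,
\begin{equation}
\av{|W_\infty-W_t|^s}\le Ce^{-\omega(sq)t}\quad\text{if }\omega(sq)>0 .\label{Ls}
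\end{equation}
In particular $\av{W_\infty}=1$ and $\av{W_t^p}\ge\av{W_\infty^p}>0$. By Eq.~(\ref{neg}), every negative moment of $W_t$ is bounded uniformly in $t\le\infty$.

Jensen's inequality shows that the measure
\[
\mu_t(dx)=\av{(W_\infty-x)_+-(W_t-x)_+}\,x^{-2}dx
\]
is positive. Denoting integrals against it by $\mu_t[\cdot]$, Taylor's formula gives
\begin{equation}
\av{F(W_\infty)}-\av{F(W_t)}=\mu_t[x^2F''(x)].\label{mu}
\end{equation}
We claim that, for every real $\alpha<1$,
\begin{equation}
\mu_t[x^\alpha]\le e^{-Yt+o(t)},\qquad \mu_t[1]\ge e^{-Yt-o(t)}.\label{rate}
\end{equation}

For the upper bound take $F''=x^{\alpha-2}$ and expand about $W_t$. The linear term has mean zero. For any $s\in[1,2]$ the remainder is at most
\[
C\,[1+\min(W_t,W_\infty)^{\alpha-2}]\,|W_\infty-W_t|^s .
\]
Choose $s$ just below the maximizer in Eq.~(\ref{main}), and apply H\"older's inequality with Eq.~(\ref{Ls}).

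For the lower bound, $\mu_t[1]=\av{\ln(W_t/W_\infty)}\ge\av{\ln(W_t/W_{t+1})}$. The ratio $\zeta=W_{t+1}/W_t$ is at most $e^{T(q)}$, so $\zeta-1-\ln\zeta\ge c(\zeta-1)^2$. Its conditional mean is one. Therefore
\[
\mu_t[1]\ge c'\Big\langle\sum_ix_i^2/W_t^2\Big\rangle .
\]
Let $a$ maximize $\omega$ on $[q,2q]$, and tag a fragment with weight $w_i^ae^{T(a)t}$. Under this measure\cite{BR05} the tagged mass $w_*$ keeps a fraction $u$ at rate $2u^a\nu(du)$, and the pieces it sheds evolve as ordinary fragmentations. With $S_t=\ln w_*+vt$, the last average equals
\[
e^{-Yt}\av{e^{(2q-a)S_t}W_t^{-2}}_a .
\]
The L\'evy process $S$ has mean velocity $-\omega'(a)\le0$, which vanishes unless $a=2q$. Hence $(2q-a)S_t$ and $\bar S=\sup_{t'\le t}S_{t'}$ are both $o(t)$. Given the tagged path, the mean of $W_t$ is at most
\[
e^{q\bar S}\Big(1+\sum_{\rm jumps}\bar u\Big)\le e^{q\bar S}(1-\ln w_*)=e^{o(t)} .
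\]
Markov's inequality completes the proof of Eq.~(\ref{rate}).

By Eqs.~(\ref{mu}) and (\ref{rate}), $R_q$ converges at a rate of at least $Y$. Integrating Eq.~(\ref{width}) we find
\begin{gather}
R_q(\infty)=(4\pi-v)/8\kappa,\label{Rinf}\\
8\kappa q\int_t^\infty[R_q(\infty)-R_q(t')]\,dt'=\mu_t[1].\nonumber
\end{gather}
The rate cannot exceed $Y$, which proves (i).

\textit{Variance for $1<q<q_c$}. Put $\bar z=\av{\ln W_\infty}$ and $\delta(t)=\sigma^2_{z_q}(\infty)-\sigma^2_{z_q}(t)$. Equation~(\ref{mu}) with $F=(\ln x-\bar z)^2$ gives
\begin{equation}
\delta(t)=2\mu_t[1+\bar z-\ln x]+\mu_t[1]^2 .
\end{equation}
Thus $|\delta|\le e^{-Yt+o(t)}$, the first part of (ii).

For sharpness we use the following criterion, in which $\simeq$ means equality up to $O(e^{-3Yt/2})$. Suppose that $\theta(x)$ is a linear combination of powers $x^\alpha$ with $\alpha<1$, and that
\begin{equation}
\frac\delta2+\Big(\frac d{dt}+Y\Big)\mu_t[\theta]\simeq\mu_t[P],\quad P\ge c(1+|\theta|),\label{crit}
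\end{equation}
for some function $P$ and some $c>0$. Then the rate of $\delta$ is exactly $Y$.

Indeed, assume $\delta=O(e^{-Y't})$ with $Y<Y'<3Y/2$. For $|Y_1-Y|\le c$,
\[
\frac d{dt}\big(e^{Y_1t}\mu_t[\theta]\big)\ge c\,e^{Y_1t}\mu_t[1]-Ce^{(Y_1-Y')t}.
\]
Taking $Y_1<Y$ and integrating from $t$ to $\infty$ gives $\mu_t[\theta]\le C'e^{-Y't}$. Taking $Y<Y_1<Y'$ and integrating from $0$ then gives $\int_0^\infty e^{Y_1t}\mu_t[1]dt<\infty$. This contradicts Eq.~(\ref{rate}).

To find $\theta$, we insert Eq.~(\ref{mu}) into the moment identities. The constant terms cancel because the moments of $W_t$ converge. The terms quadratic in $\mu_t$ are $\simeq0$.

\textit{The case $1<q\le3/2$}. Define $x_0$ and $\xi$ by
\[
x_0^p=\frac{4\Gamma(1-p)\Gamma(2-p)\av{W_\infty^p}}{\Gamma(2-2p)(Y+v)},\qquad \xi=(x/x_0)^p .
\]
Equation~(\ref{mom}) with $n=0$ becomes
\[
(d/dt+Y)\mu_t[\xi^2]\simeq(Y+v)\mu_t[\xi^2-\xi].
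\]
The choice $\theta=\xi^2/[p(Y+v)]$ gives
\[
P=1+\bar z-\ln x_0+(\xi^2-\xi-\ln\xi)/p .
\]
Since $\xi^2-\xi-\ln\xi\ge(\xi-1)^2$, it suffices to show that $x_0^pe^{-p\bar z}<e^p$. Using $e^{-p\bar z}\le\av{W_\infty^{-p}}$ and Eq.~(\ref{Rinf}),
\begin{equation}
x_0^pe^{-p\bar z}\le\frac{\Gamma(2-p)}{2\Gamma(2-2p)\Gamma(1+p)}\cdot\frac{4\pi-v}{Y+v}.
\end{equation}
Here $1/3\le p<1/2$, so $2-2p\le1+p\le2-p$. As the digamma function increases, the first factor decreases with $p$. It is below $0.567$ at $p=1/3$.

For the second factor we use the concavity of $T$. From $T(2)=2\pi$ and $T(3)=3\pi$ we get $T(2q)\ge2\pi q$, hence $Y+v\ge2\pi q-(2q-1)v$. From $T(3/2)=4$ and $T'(3/2)=8\ln2>16/3$ we get $v\le16/3-8p$. The resulting bound increases with $v$, so
\[
\frac{4\pi-v}{Y+v}\le\frac{4\pi-16/3+8p}{40/3-8p-(16/3-\pi)/p}.
\]
The numerator is linear and the denominator is positive and concave. The maximum is thus at an endpoint, and it is below $2.42$. Since $0.567\times2.42<1.38<e^{1/3}\le e^p$, Eq.~(\ref{crit}) holds.

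\textit{The case $q=2$}. Here $v=\pi$, and $Y=0.147\ldots$ is attained at $a\approx2.456$. Let $\xi=(2/x)^{1/4}$ and $\gamma_j=\Gamma(2+j/4)$. The $\chi_3^2$ law and the duplication formula give
\[
(\sqrt2e^{-\pi t})^{j/2}m(j/2)=\Gamma(2+j/2)-\tfrac j4\gamma_j\mu_t[\xi^j].
\]
They also give $1+\bar z-\ln x=4\ln\xi+\gamma_{\rm E}-1$, with $\gamma_{\rm E}$ Euler's constant. Equation~(\ref{width}), and Eq.~(\ref{mom}) with $n=2$, become
\begin{align*}
\frac{d\mu_t[1]}{dt}&\simeq\sqrt\pi\,\mu_t[3\gamma_{-1}/\xi-2\gamma_1\xi],\\
-\gamma_2\frac{d\mu_t[\xi^2]}{dt}&\simeq\sqrt\pi\,\mu_t\big[2\gamma_3\xi^3+\sqrt\pi\gamma_2\xi^2\\
&\qquad\qquad-6\gamma_1\xi-\tfrac52\gamma_{-1}/\xi\big].
\end{align*}
The constants are $\gamma_{-1}=0.91906$, $\gamma_1=1.13300$, $\gamma_2=1.32934$, and $\gamma_3=1.60836$.

Take $\theta=(0.817-0.011\gamma_2\xi^2)/\sqrt\pi$. Rounding each coefficient of $P$ downward, we get $P\ge P_0$ with
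\begin{multline*}
P_0=4\ln\xi-0.356+2.226/\xi-1.927\xi\\+0.024\xi^2+0.035\xi^3 .
\end{multline*}
Its derivative factorizes exactly,
\[
\xi^2P_0'=(\xi-1)(0.105\xi^3+0.153\xi^2-1.774\xi+2.226).
\]
The cubic is plainly positive for $0<\xi\le1$. For $\xi\ge1$ it lies above its tangent at $\xi=2$, which is $0.130+0.098(\xi-2)>0$. Hence $P_0\ge P_0(1)=0.002$. As $P_0$ grows like $\xi^3$, Eq.~(\ref{crit}) holds, and (ii) is proved.

\textit{Width for $q\ge q_c$}. Let $v_c=T(q_c)/q_c\approx3.202$. At integer times the variables $V_i=-q_c(\ln w_i+v_ct)$ form a nonlattice branching random walk that never dies out. At $t=1$ it satisfies $\av{\sum e^{-V_i}}=1$, $\av{\sum V_ie^{-V_i}}=0$, and $\av{\sum V_i^2e^{-V_i}}<\infty$. The sums $\sum e^{-V_i}$ and $\sum(V_i)_+e^{-V_i}$ are bounded.

Under these conditions the freezing scenario of Derrida and Spohn\cite{DS88} is a theorem, due to Madaule\cite{Ma17} for $q>q_c$ and to A\"{\i}d\'ekon and Shi\cite{AS14} for $q=q_c$. It states that
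\begin{equation}
t^{hq/q_c}e^{qv_ct}I(q)\to Z^{q/q_c}{\cal S}\quad\text{in law}.\label{frz}
\end{equation}
The variable $Z>0$ does not depend on $q$. For $q>q_c$, $h=3/2$ and ${\cal S}$ is an independent positive stable variable of index $q_c/q$. For $q=q_c$, $h=1/2$ and ${\cal S}$ is a constant.

The bound $\kappa R_q\le\pi/2$ controls an exponential moment of $z_q-\av{z_q}$. The mean and variance of the logarithm therefore converge in Eq.~(\ref{frz}). As $\av{z_q}$ is monotone, $\av{z_q}=-qv_ct-(hq/q_c)\ln t+O(1)$ for all large $t$. Equation~(\ref{width}) now gives
\begin{equation}
\int_0^t\Big[\frac{4\pi-v_c}{8\kappa}-R_q(t')\Big]dt'=\frac{h\ln t}{8\kappa q_c}+O(1).\label{log}
\end{equation}
This is (iii). It excludes convergence of $R_q$ as any power of $L$.

\textit{Ultrametric Hamiltonian}. We now derive Eq.~(\ref{kin}) for the critical ensemble of Fyodorov, Ossipov, and Rodriguez,\cite{FOR} in which the PRBM distance is replaced by a hierarchical one. Let $H_0$ be a standard Gaussian number, with density $\rho$, and
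\begin{equation}
H_{n+1}=\begin{pmatrix}H_n&bG/N\\ bG^\dagger/N&H_n'\end{pmatrix},\qquad N=2^n .
\end{equation}
Here $H_n'$ is an independent copy of $H_n$. The entries of $G$ are independent standard Gaussians, real ($\beta=1$) or complex ($\beta=2$). Put $c_\beta=\av{|G_{11}|}/2$ and
\[
\phi_n(E,\lambda)=\frac1N\Big\langle\sum_a\delta(E-E_a)e^{-\lambda^qI_a}\Big\rangle,
\]
where the sum runs over the eigenstates of $H_n$. We prove that, as $b\to0$ with $c_\beta bn\to t_0$,
\begin{equation}
\int_{-1}^1\big|\phi_n(E,\lambda)-\rho(E)\Phi_{\rho(E)t_0}(\lambda)\big|\,dE\to0\label{ham}
\end{equation}
for every $\lambda$. In other words, the IPR converges in law to the solution of Eq.~(\ref{kin}) at $t=c_\beta\rho(E)\,b\log_2L$. Constants below may depend on $q$, $\lambda$, and $t_0$.

The spectral input is the generalized Minami estimate.\cite{CGK} Add independent diagonal entries of bounded density to any Hermitian $N\times N$ matrix. Then the mean number of $k$-tuples of distinct levels in an interval $J$ is at most $(CN|J|)^k$. In particular $\phi_n\le C$.

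We treat $E$ as a further random variable, uniform in $[-3,3]$. Let $e_a=N(E_a-E)$ be the rescaled levels of $H_n\oplus H_n'$. Their number in any unit interval has bounded moments of all orders, and the same holds for $H_{n+1}$. In $|e|\le3$, the mean numbers of pairs and triples within a distance $\Delta$ are $O(\Delta)$ and $O(\Delta^2)$.

The first step is a resolvent expansion. In the eigenbases of the two blocks, $G$ is still standard Gaussian and independent of them. Let ${\cal G}$ be the Hermitian matrix with off-diagonal blocks $G$ and $G^\dagger$, and let $D=D_1\oplus D_2={\rm diag}[1/(e_a-i)]$. Set $K=[N(H_{n+1}-E)-i]^{-1}$. We claim that, except with probability $O(b^{4/3})$,
\begin{equation}
K=D-bD{\cal G}D+O(b^{4/3}),\quad\|bD{\cal G}D\|\le b^{29/30},\label{res}
\end{equation}
in operator norm.

Sum over unit intervals, noting that the levels with $|e_a|>N$ contribute at most 2 to ${\rm tr}|D|$. This shows that the Hilbert--Schmidt norm $\|D\|_2$ and ${\rm tr}|D|/(n+1)$ have bounded moments. Also $\|D\|\le1$ and $n=O(1/b)$. Chevet's inequality with Gaussian concentration\cite{Ve18} states that
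\[
\av{\|AGB\|^k}^{1/k}\le C_k(\|A\|\|B\|_2+\|A\|_2\|B\|).
\]
It gives the second bound in Eq.~(\ref{res}), and also $M\equiv b\||D_1|^{1/2}G|D_2|^{1/2}\|\le b^{4/9}$. Both fail with a probability smaller than any power of $b$. The $k$th term of the Neumann series for $K$ has norm at most $M^k$, so the terms $k\ge3$ total $O(b^{4/3})$.

The term $k=2$ has two blocks of the form $b^2D_1GD_2G^\dagger D_1$. Its average over $G$ is $b^2({\rm tr}D_2)D_1^2$, and the rest has mean square norm at most $2b^4\|D_1\|_2^4\|D_2\|_2^2$. Levels with $|E_a|>4$ contribute at most 1 to $|{\rm tr}D_2|$. The squared modulus of the remaining sum, integrated over all real $E$, is
\[
\frac{4\pi}N\sum_{a,c}\frac1{4+(e_a-e_c)^2},
\]
whose mean is bounded. The term $k=2$ thus has mean square norm $O(b^4)$, and Chebyshev's inequality gives Eq.~(\ref{res}).

The second step reduces the problem to two levels. Discard the event that three levels in $|e|\le3$ lie within $b^{3/5}$, which has probability $O(b^{6/5})$. The levels in $|e|\le2$ then belong to pairs, closer than $b^{4/5}$, or are single. Both $K$ and $D$ are normal, and $\|K-D\|\ll b^{4/5}$. Each single level or pair therefore gives rise to exactly one or two levels of $H_{n+1}$, within $O(b^{29/30})$. These include all its levels in $|e|\le1$. By Eq.~(\ref{res}), an eigenvector at rescaled energy $e$ obeys
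\begin{equation}
[D-(e-i)^{-1}]\psi=bD{\cal G}D\psi+O(b^{4/3}).\label{ev}
\end{equation}
The diagonal entries on the left have modulus at least $c\min(1,|e-e_a|)$.

Consider a single level $a$. Let $\Delta$ be the distance to its nearest neighbor, capped at 1. By Eq.~(\ref{ev}), the part of $\psi$ in the other block has norm $O(b^{29/30}/\Delta)$. Since ${\cal G}$ exchanges the blocks, we can insert this bound into the equation for the block of $a$. There $\psi$ differs from the old eigenvector, up to a phase, by
\[
O(b^{29/15}/\Delta^2+b^{4/3}/\Delta),
\]
and $|e-e_a|$ obeys the same bound. So does the change of $I$, because $I$ is additive over the blocks, Lipschitz on the unit ball, and at most the squared norm. Summed over levels with $\Delta\ge b^{4/5}$, this error has mean $O(b^{17/15})$.

Consider next a pair $a,c$ at distance $\Delta$. The other components of $\psi$ have norm $O(b^{11/30})$, and Eq.~(\ref{ev}) becomes
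\[
(e-e_a)\psi_a=b{\cal G}_{ac}\psi_c+O(b^{4/3}),
\]
together with the same equation for $a\leftrightarrow c$. This two-level problem has a splitting of at least $\Delta$. The two true eigenvectors thus agree with its eigenvectors up to $O(b^{11/30}+\min\{1,b^{4/3}/\Delta\})$. Summed over pairs, this error has mean $O(b^{7/6})$. The differences $|e-e_a|$ and $|e_c-e_a|$ contribute $O(b^{8/5})$.

For a pair within one block, ${\cal G}_{ac}=0$ and there is no mixing. For a pair in opposite blocks the two-level IPR's are $u^qI_a+\bar u^qI_c$ and $\bar u^qI_a+u^qI_c$, where $u\le1/2$ solves
\begin{equation}
|e_a-e_c|=b|G_{ac}|\,(1-2u)/\sqrt{u\bar u}.\label{det}
\end{equation}
Let $B_{ac}=O(u)$ be the resulting change in $e^{-\lambda^qI_a}+e^{-\lambda^qI_c}$.

The third step identifies the collision term. Let $|f|\le1$ be supported in $[-2,2]$, with Lipschitz constant $O(N/\epsilon)$, $\epsilon\le1$. Weight each level by $(1-|e|)_+f(E+e/N)$ and integrate over $E$. The discarded events contribute $O(b^{9/8})$ by H\"older's inequality. The second step gives
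\[
\int f(\phi_{n+1}-\phi_n)=\frac1{2N}\Big\langle\sum f(E_a)B_{ac}\Big\rangle+O\Big(\frac{b^{9/8}}\epsilon\Big).
\]
The sum runs over $a$ in the first block and $c$ in the second, with $|e_a-e_c|<b^{4/5}$.

Adding a constant $\eta$ to the diagonal of $H_n$ shifts its levels and keeps its eigenvectors. It changes the Gaussian law by at most $\sqrt N|\eta|$ in total variation. The same bound therefore holds for an energy shift of the joint law of $(E_a,I_a)$.

The blocks are independent, so we may evaluate both joint laws at the same energy, at a cost $O(b^{9/5})$. Removing the restriction on $|e_a-e_c|$ costs $O(b^{6/5})$. By Eq.~(\ref{det}), the measure $d(e_c-e_a)$, with both signs counted, is $b|G_{ac}|\nu(du)$ on $u\le1/2$. The averaged sum above thus becomes $c_\beta b\int fQ[\phi_n]$.

Any function bounded by 1 on $[-1,1]$ can be smoothed on the scale $\epsilon/N$. By the shift bound this costs $O(\epsilon N^{-1/2})$. Hence
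\[
\int_{-1}^1\!\big|\phi_{n+1}-\phi_n-c_\beta bQ[\phi_n]\big|dE\le C\Big(\frac{b^{9/8}}\epsilon+\frac\epsilon{2^{n/2}}\Big).
\]
For $\epsilon=b^{1/16}$, the errors of all $O(1/b)$ steps add up to $O(b^{1/16})$.

It remains to pass to the limit. Any sequence $b\to0$ has a subsequence along which the summed error vanishes for almost every $E$ and all rational $\lambda$. The $\phi_n$ are uniformly bounded and locally Lipschitz in $\lambda$, so the bracket in $Q[\phi_n]$ is $O(u\bar u)$. By the Arzel\`a--Ascoli theorem and dominated convergence, limit points exist and solve $\partial_{t_0}\phi=Q[\phi]$, starting from $\rho(E)e^{-\lambda^q}$. Since $Q$ vanishes at $\lambda=0$, they satisfy $0\le\phi\le\phi(E,0)=\rho(E)$. Uniqueness, Eq.~(\ref{contr}), now gives Eq.~(\ref{ham}).

These results suggest why the fits of Ref.~\onlinecite{Cu02} led to Eq.~(\ref{conj}). The PRBM data there have $b=0.2$ and $10^2\le L\le10^4$, or $0.29\le t\le0.59$. Over this range the factor $e^{-Yt}$ for $q=2$ changes by only about 4\%. If $b=0.2$ is representative of small $b$, the fits describe a transient. The extrapolated value $\sigma_{z_2}(\infty)=0.67$ should then be compared with $0.967$ from Eq.~(\ref{chi}).

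Lastly, we turn to the dependence of the limiting variance on $q$. Equation~(\ref{frz}) holds for any choice of time step. A continuous function that converges along the multiples of every step converges,\cite{Ki63} so $\sigma^2_{z_q}(\infty)$ exists. The logarithm of ${\cal S}$ has variance $(\pi^2/6)(q^2/q_c^2-1)$. For all $q\ge q_c$ we therefore have the form expected from freezing,
\begin{equation}
\sigma^2_{z_q}(\infty)=Aq^2-\frac{\pi^2}6,\quad A=\frac{{\rm var}(\ln Z)+\pi^2/6}{q_c^2}.
\end{equation}
The constant $A$ is also the limiting variance of $\ln\Lambda$. Jensen's inequality gives $\kappa R_q\ge\cosh\sqrt{{\rm var}(\ln\Lambda)/2}$, and Eq.~(\ref{log}) then yields $\cosh\sqrt{A/2}\le(4\pi-v_c)/8$. Hence
\[
0.533\le\sqrt A\le0.815 .
\]
This excludes the slope $1/q_c=0.416$ of the estimate $(q/q_c)^2$ quoted in Ref.~\onlinecite{Cu02}, and it includes the slope $0.63$ measured there.

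To summarize, at strong multifractality the finite-size exponent is fixed by the multifractal spectrum through Eq.~(\ref{main}), and the law $d_q/2\beta d$ does not hold. The proofs have three limits of scope. First, $b\to0$ is taken first, and our variances are those of the limiting law. Fixed $b$ and short-range transitions are not covered. Second, Eq.~(\ref{kin}) is proved for the ultrametric model, while for the PRBM model it still rests on the argument of Ref.~\onlinecite{ME00}. Third, for $q>3/2$ other than $q=2$, the exact rate is established for the width $R_q$ but not for the variance.

\begin{thebibliography}{99}
\bibitem{EM08} F. Evers and A. D. Mirlin, Rev. Mod. Phys. {\bf 80}, 1355 (2008).
\bibitem{ME00} A. D. Mirlin and F. Evers, Phys. Rev. B {\bf 62}, 7920 (2000).
\bibitem{Cu02} E. Cuevas, Phys. Rev. B {\bf 66}, 233103 (2002).
\bibitem{CO02} E. Cuevas, M. Ortu\~no, V. Gasparian, and A. P\'erez-Garrido, Phys. Rev. Lett. {\bf 88}, 016401 (2002).
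\bibitem{Le90} L. S. Levitov, Phys. Rev. Lett. {\bf 64}, 547 (1990).
\bibitem{FKW} Y. V. Fyodorov, A. Kupiainen, and C. Webb, arXiv:1509.01366.
\bibitem{MG10} C. Monthus and T. Garel, arXiv:1004.1537.
\bibitem{BHK} J. Berestycki, S. C. Harris, and A. E. Kyprianou, Ann. Appl. Probab. {\bf 21}, 1749 (2011).
\bibitem{BL12} F. Bassetti and L. Ladelli, Ann. Appl. Probab. {\bf 22}, 1928 (2012).
\bibitem{AIPR} G. Alsmeyer, A. Iksanov, S. Polotskiy, and U. R\"osler, Theory Stoch. Process. {\bf 15}, 1 (2009).
\bibitem{CP24} L. Chataignier and M. Pain, arXiv:2407.21014.
\bibitem{Be06} J. Bertoin, {\it Random Fragmentation and Coagulation Processes} (Cambridge University Press, 2006).
\bibitem{PT06} L. Pareschi and G. Toscani, J. Stat. Phys. {\bf 124}, 747 (2006).
\bibitem{BMP} A. Baldassarri, U. Marini Bettolo Marconi, and A. Puglisi, Europhys. Lett. {\bf 58}, 14 (2002).
\bibitem{Sl04} F. Slanina, Phys. Rev. E {\bf 69}, 046102 (2004).
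\bibitem{BE65} B. von Bahr and C.-G. Esseen, Ann. Math. Stat. {\bf 36}, 299 (1965).
\bibitem{BR05} J. Bertoin and A. Rouault, J. London Math. Soc. {\bf 72}, 91 (2005).
\bibitem{DS88} B. Derrida and H. Spohn, J. Stat. Phys. {\bf 51}, 817 (1988).
\bibitem{Ma17} T. Madaule, arXiv:1107.2543, Proposition 2.2 and Theorem 2.3.
\bibitem{AS14} E. A\"{\i}d\'ekon and Z. Shi, Ann. Probab. {\bf 42}, 959 (2014).
\bibitem{FOR} Y. V. Fyodorov, A. Ossipov, and A. Rodriguez, J. Stat. Mech. (2009) L12001.
\bibitem{CGK} J.-M. Combes, F. Germinet, and A. Klein, J. Stat. Phys. {\bf 135}, 201 (2009).
\bibitem{Ve18} R. Vershynin, {\it High-Dimensional Probability} (Cambridge University Press, 2018).
\bibitem{Ki63} J. F. C. Kingman, Proc. London Math. Soc. {\bf 13}, 593 (1963).
\end{thebibliography}

\end{document}
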